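\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{fact}[lemma]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem*{definition}{Definition}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\psrk}{\operatorname{psrk}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\PP}{\mathcal{P}}

\title[Pseudoreflection Subgroups]{Irreducible Groups of Finite Morley Rank Containing a Pseudoreflection Subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a connected group $G$ of finite Morley rank which acts definably, faithfully and irreducibly on a connected abelian group $V$, and contains a pseudoreflection subgroup, is the general linear group of $V$ over an algebraically closed field. Nothing is assumed about ranks or about the characteristic. This solves a problem of Borovik and Cherlin. We also determine the disconnected groups with the same properties, and treat the connected groups containing an $\ell$-torus of Pr\"ufer rank $\rk(V)$, for any prime $\ell$.
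\end{abstract}

\maketitle

\section{Introduction}

In a group of finite Morley rank, each definable set $X$ has a dimension $\rk(X)$ which behaves much like the dimension of a constructible set in algebraic geometry; see \cite{abc,bn,poizat}. Model theory meets these groups as binding groups, so they come together with an action. One of the main cases in the study of such actions is that of a group $G$ acting irreducibly on an abelian group $V$. When $V$ is torsion-free and $G$ is infinite, the action is linear over a definable field by a theorem of Loveys and Wagner \cite{lw}. When $V$ has prime exponent, no general theorem of this kind is known, and finding the field is the main difficulty.

A non-trivial abelian subgroup $R\leqslant G$ is called a \emph{pseudoreflection subgroup} if $V=[V,R]\oplus C_V(R)$ and $R$ is transitive on $[V,R]\setminus\{0\}$. The model is the group of matrices $\operatorname{diag}(\lambda,1,\dots,1)$ in $\GL_n(F)$. Borovik and Cherlin asked whether $\GL_n(F)$ is the only connected irreducible group with such a subgroup \cite[Problem~17]{borche}. The question reappears as Conjecture~7 in the survey of Borovik and Deloro \cite{survey}.

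The answer was known to be positive in characteristic $0$, by linearisation, and in characteristic $2$, by \cite[Theorem~III.1.5]{abc} and the classification of groups of even type; both cases are explained in \cite[Section~3]{bb}. Modules of Morley rank at most $3$ are understood through \cite{deloro,bingo,frecon}. In odd characteristic, the closest earlier result is that of Berkman and Borovik \cite[Theorem~1.2]{bb}. They obtained a positive answer under two additional hypotheses,
\[
\rk[V,R]=1 \quad\text{and}\quad \psrk(G)=\rk(V),
\]
where $\psrk(G)$ is the largest size of a family of commuting pseudoreflection subgroups of $G$. Their theorem became a step in their classification of generically multiply transitive modules \cite{bbmult,bbaffine}. As far as we know, the problem has remained open in odd characteristic, even for $\rk[V,R]=1$ and even for $V=[V,R]$. (It is distinct from the Borovik--Cherlin conjecture on generic $(n+2)$-transitivity, for which see \cite{kr}.)

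We remove both hypotheses, and so solve the problem in full.

\begin{theorem}\label{main}
Suppose that a connected group $G$ of finite Morley rank acts definably, faithfully and irreducibly on a connected abelian group $V$, and that $G$ has a pseudoreflection subgroup $R$. Then there is a definable algebraically closed field $F$ over which $V$ is a finite-dimensional vector space, with definable scalar multiplication, such that $G=\GL(V)$. Moreover, $[V,R]$ is a line and $C_V(R)$ is a hyperplane of\/ $V$.
\end{theorem}

The connectedness of $G$ can be dropped as well.

\begin{theorem}\label{wreath}
Suppose that a group $G$ of finite Morley rank acts definably, faithfully and irreducibly on a connected abelian group $V$, and has a pseudoreflection subgroup. Then the action is equivalent to the natural action of\/ $\GL_n(F)\wr P$ on $F^n\oplus\dots\oplus F^n$ {\rm (}$m$ summands{\rm )}, for some definable algebraically closed field $F$, some $n,m\geqslant 1$, and some transitive subgroup $P\leqslant\Sym_m$.
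\end{theorem}

The next corollary appears in \cite[Corollary~1.3]{bb} and \cite[Proposition~4.5]{bbmult}, where the proofs are for fields of Morley rank $1$.

\begin{corollary}\label{maximal}
Let $F$ be an infinite field, of any Morley rank, and $G$ a group of automorphisms of the additive group $F^n$, all definable in one structure of finite Morley rank. If\/ $G\geqslant\GL_n(F)$, then $G=\GL_n(F)$.
\end{corollary}

Our method also applies to reducible actions of groups with a large torus. Part (b) below, for $\ell=2$, is \cite[Theorem~1.4]{bb}.

\begin{theorem}\label{large-torus}
Suppose that a connected group $G$ of finite Morley rank acts definably and faithfully on a connected abelian group $V$ of Morley rank $n\geqslant 1$, and that $G$ contains an $\ell$-torus of Pr\"ufer rank $n$ for some prime $\ell$.
\begin{itemize}
\item[{\rm (a)}] If\/ $V$ has no elements of order $\ell$, then $G$ is the group of units of a definable ring of endomorphisms of\/ $V$.
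\item[{\rm (b)}] If the action is irreducible, then it is equivalent to the natural action of\/ $\GL_n(F)$ on $F^n$ for a definable algebraically closed field $F$.
\end{itemize}
\end{theorem}

The proof in \cite{bb} goes through centralisers of involutions and an identification theorem for simple groups. Ours works in the endomorphism ring of $V$, in all characteristics, and runs as follows. If the subgroups $[V,R_i]$ span $V$ for some commuting pseudoreflection subgroups $R_i$, then $1+g\in G$ for generic $g\in G$. This forces $G$ to be the group of units of a definable ring (Section~\ref{sec:special}). To find such $R_i$, we show that $G$ is transitive on $V\setminus\{0\}$ (Section~\ref{sec:transitivity}), and then compare the maximal tori in the stabilisers of two vectors (Section~\ref{sec:identification}). The remaining results are deduced in Sections~\ref{sec:disconnected} and~\ref{sec:large-torus}.

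\section{Background Material}

All groups, fields and actions are definable in a fixed ranked universe, unless they are introduced as arbitrary subgroups; `definable' includes `interpretable with parameters'. Our general references are \cite{abc} and \cite{bn}. We write $d(X)$ for the definable hull of $X$, and $G_v$ for the stabiliser of $v$. An action on an abelian group $V$ is \emph{irreducible} if $0$ and $V$ are the only invariant definable subgroups, and \emph{minimal} if every proper invariant definable subgroup is finite.

We use freely the definability and additivity of rank, and the descending chain condition on definable subgroups. A definable subset $Y$ of a set $X$ of Morley degree $1$ is \emph{generic} if $\rk(Y)=\rk(X)$; a finite intersection of generic subsets of $X$ is generic. If a set of degree $1$ is mapped definably onto a set $Y$, with all fibres of the same rank, then $Y$ has degree $1$. In particular, connected groups and their orbits have degree $1$.

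\begin{fact}[Zilber, {\cite[Theorem~9.1]{bn}}]\label{zilber}
If an infinite abelian group $A$ acts definably, faithfully and minimally on a connected abelian group $L$, then the subring of\/ $\End(L)$ generated by $A$ is a definable field, over which $L$ is one-dimensional.
\end{fact}

\begin{fact}[{\cite[Section~8.1]{bn}}]\label{fields}
An infinite definable field is algebraically closed {\rm (}Macintyre{\rm )}. Its additive and multiplicative groups are connected, it has no infinite proper definable subfield, and every definable group of its automorphisms is trivial.
\end{fact}

For a prime $\ell$, an \emph{$\ell$-torus} is a divisible abelian $\ell$-group; its \emph{Pr\"ufer rank} is the number of its direct factors $C_{\ell^\infty}$. An \emph{$\ell$-unipotent} group is a definable connected nilpotent $\ell$-group of bounded exponent. A \emph{decent torus} is a definable divisible abelian group which is the definable hull of its torsion. The following are decent tori: the definable hull of a divisible abelian torsion group, a definable homomorphic image of a decent torus, and the product of two commuting decent tori. Decent tori are connected, so each lies in a maximal one.

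\begin{fact}[Cherlin \cite{cherlin}]\label{cherlin}
The maximal decent tori of a group $G$ of finite Morley rank are conjugate. If\/ $T$ is one of them, then $N_G^\circ(T)=C_G^\circ(T)$, and if\/ $G$ is connected, then the union of the conjugates of\/ $C_G^\circ(T)$ is generic in $G$.
\end{fact}

\begin{fact}[Burdges and Cherlin {\cite[Theorem~3]{bc}}]\label{toral}
In a connected group of finite Morley rank with no non-trivial $\ell$-unipotent subgroup, every $\ell$-element belongs to an $\ell$-torus.
\end{fact}

Part (b) of the next fact rests on Wagner's theorem \cite{wagner}.

\begin{fact}[{\cite[Propositions~I.8.5 and~I.11.7]{abc}}]\label{actions}
Let $A$ act definably and faithfully on a connected abelian group $V$.
\begin{itemize}
\item[{\rm (a)}] If $A$ is $\ell$-unipotent and $V$ has no elements of order $\ell$, then $A=1$.
\item[{\rm (b)}] If\/ $V$ has prime exponent $p$, and $A$ is connected and solvable with no elements of order $p$, then $A$ is a good torus; in particular, it is a decent torus.
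\end{itemize}
\end{fact}

\begin{fact}[\cite{abc,bn}]\label{hull}
The definable hull of a cyclic subgroup is the direct product of a definable divisible abelian group and a finite cyclic group.
\end{fact}

\begin{fact}[Schur, Jacobson; {\cite[Section~11]{lam}}]\label{density}
Let $V$ be a simple module over a ring $E$. Then $K=\End_E(V)$ is a division ring. If $v_1,\dots,v_m\in V$ are independent over $K$, then $a\mapsto(av_1,\dots,av_m)$ maps $E$ onto $V^m$.
\end{fact}

The following lemma is folklore; for (a), compare \cite[Section~3]{bbmult}.

\begin{lemma}\label{folklore}
Let $W\neq 0$ be a connected abelian group.
\begin{itemize}
\item[{\rm (a)}] Let $W$ have prime exponent $p$. If $x$ is a definable automorphism of\/ $W$ of $p$-power order, then $C_W(x)$ is infinite. A divisible abelian group of definable automorphisms of\/ $W$ has no elements of order $p$.
\item[{\rm (b)}] Let $A$ be a finite group of definable automorphisms of\/ $W$ such that multiplication by $|A|$ is injective on $W$. Then $W=C_W(A)\oplus[W,A]$, and both summands are definable and connected.
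\end{itemize}
\end{lemma}

\begin{proof}
(a) Since $(x-1)^{p^a}=x^{p^a}-1$, the endomorphism $x-1$ is nilpotent. So the connected groups $(x-1)^iW$ decrease strictly until they reach $0$. The last non-zero one is infinite and is centralised by $x$, and $(x-1)^{\rk(W)}=0$. A $p$-element $y$ of a divisible group is of the form $x^{p^a}$ with $p^a\geqslant\rk(W)$, and then $y-1=(x-1)^{p^a}=0$.

(b) An injective definable endomorphism of $W$ is surjective. Hence $\pi=|A|^{-1}\sum_{a\in A}a$ is a definable idempotent, and the two summands are $\pi W$ and $(1-\pi)W$.
\end{proof}

\section{Some Preliminary Results}\label{sec:prelim}

From now on, $V\neq 0$ is a connected abelian group and $G$ acts on $V$ definably and faithfully. We regard $G$ as a subset of the ring $\End(V)$, acting on the left. For a pseudoreflection subgroup $R$, put
\[
L_R=[V,R],\qquad H_R=C_V(R).
\]
In \cite{bb}, pseudoreflection subgroups are required to be definable and connected; this turns out to be automatic. The first two lemmas are close to those of \cite[Section~4]{bb}. We prove them since we have no restriction on $\rk(L_R)$.

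\begin{lemma}\label{basic}
Let $R$ be a pseudoreflection subgroup of\/ $G$.
\begin{itemize}
\item[{\rm (a)}] $L_R=(r-1)V$ and $H_R=C_V(r)$ for every $r\in R\setminus\{1\}$. The groups $R$, $L_R$ and $H_R$ are definable and connected, and $R$ is regular on $L_R\setminus\{0\}$.
\item[{\rm (b)}] $L_R$ is one-dimensional over a definable algebraically closed field $F_R\subseteq\End(L_R)$, and $R$ consists of all the maps which are trivial on $H_R$ and act on $L_R$ as an element of $F_R^*$.
\item[{\rm (c)}] If $g\in G$ centralises an infinite subset of $R$, then $g$ preserves $L_R$ and $H_R$, and acts on $L_R$ as an element of $F_R^*$. In particular, $g$ centralises $R$.
\end{itemize}
\end{lemma}

\begin{proof}
The abelian group $R$ is faithful and transitive on $L_R\setminus\{0\}$, hence regular. So for $r\neq1$ we have $C_V(r)=H_R$. Also $(r-1)V$ is a non-zero $R$-invariant subgroup of $L_R$, hence equals $L_R$. Thus $L_R$ and $H_R\cong V/L_R$ are definable and connected, and $L_R$ is infinite. The group $d(R)$ is abelian, preserves $L_R$ and centralises $H_R$. So it too is regular on $L_R\setminus\{0\}$, and $d(R)=R$. Facts~\ref{zilber} and~\ref{fields} now give the field $F_R$, and $R$ induces all of $F_R^*$ by transitivity. This proves (a) and (b).

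An element $g$ as in (c) preserves $L_R$ and $H_R$ by (a). The elements of $F_R$ which commute with $g$ on $L_R$ form an infinite definable subfield, which must be $F_R$. Hence $g$ is $F_R$-linear on the one-dimensional space $L_R$.
\end{proof}

\begin{lemma}\label{orthogonal}
Let $R\neq S$ be pseudoreflection subgroups of\/ $G$, and assume that an infinite subgroup of $R$ commutes with an infinite subgroup of $S$. Then $R$ and $S$ commute, $L_R\leqslant H_S$ and $L_S\leqslant H_R$.
\end{lemma}

\begin{proof}
Two applications of Lemma~\ref{basic}(c) show that $R$ and $S$ commute. So $S$ preserves $L_R$ and $H_R$, and $L_S=[L_R,S]\oplus[H_R,S]$. Both summands are $S$-invariant, so by transitivity one of them is $0$.

If $[H_R,S]=0$, then $S\leqslant R$ by Lemma~\ref{basic}(b,c). In that case $L_S=L_R$ by Lemma~\ref{basic}(a), and $S=R$ by regularity, a contradiction. Therefore $[L_R,S]=0$ and $L_S=[H_R,S]\leqslant H_R$.
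\end{proof}

It follows that distinct commuting pseudoreflection subgroups $R_1,\dots,R_k$ generate their direct product $D$, and that
\[
V=L_{R_1}\oplus\dots\oplus L_{R_k}\oplus C_V(D).
\]
In particular $k\leqslant\rk(V)$. Following \cite{bb}, we call $D$ a \emph{pseudoreflection torus}. We say that $D$ is \emph{full} if $C_V(D)=0$.

\begin{definition}
For a pseudoreflection subgroup $R$, let $t(R)$ be the definable hull of the torsion of $R$. For a decent torus $T\leqslant G$, let $\PP(T)$ be the set of all pseudoreflection subgroups $R$ of $G$ with $t(R)\leqslant T$.
\end{definition}

Since $R\cong F_R^*$, the group $t(R)$ is an infinite decent torus, and it contains every decent torus of $R$. By Lemma~\ref{orthogonal}, the members of $\PP(T)$ commute, so $\PP(T)$ is finite. Clearly $T\leqslant T'$ implies $\PP(T)\subseteq\PP(T')$, and the number $|\PP(T)|$ does not change when $T$ is conjugated in $G$.

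\begin{lemma}\label{split}
If\/ $T\leqslant G$ is a decent torus and $R\in\PP(T)$, then $T=t(R)\times C_T(L_R)$, and $C_T(L_R)$ is a decent torus.
\end{lemma}

\begin{proof}
By Lemma~\ref{basic}(c), $T$ acts on $L_R$ by scalars. Its image in $F_R^*$ is a decent torus, so it coincides with the image of $t(R)$. As $t(R)$ is faithful on $L_R$, we get the direct decomposition. Finally, $C_T(L_R)\cong T/t(R)$.
\end{proof}

\section{A Special Case of Theorem~\ref{main}}\label{sec:special}

In this section we treat groups with a full pseudoreflection torus. This case includes \cite[Theorem~1.2]{bb}, since $\psrk(G)=\rk(V)$ implies that $G$ has such a torus. For groups of matrices over a field, the connection between overgroups of the diagonal group and rings of matrices goes back to Borevich \cite{borevich}. Here we have no linear structure on which to start, and we recover the ring from generic data, in the spirit of the Weil--Hrushovski group chunk theorem (see \cite{poizat}).

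\begin{lemma}\label{ring}
Assume that $G$ is connected and that $\{g\in G\mid 1+g\in G\}$ is generic in $G$. Then the subring $E$ of\/ $\End(V)$ generated by $G$ is definable, it acts definably on $V$, and $G$ is its group of units.
\end{lemma}

\begin{proof}
The ring $E$ is the additive span of $G$. Each $a\in E$ is a definable endomorphism, so the set
\[
X_a=\{g\in G\mid a+g\in G\}
\]
is definable. We claim that $X_a$ is generic in $G$ for all $a\in E$.

If $a\in G$, then $a+g=a(1+a^{-1}g)$, so $X_a=aX_1$ is generic. If $X_a$ is generic, then so is $X_{-a}$, because $g\mapsto a+g$ is a definable bijection from $X_a$ onto $X_{-a}$. If $X_a$ and $X_b$ are generic, then $X_{-a}\cap X_b$ is generic. The definable injection $g\mapsto g-a$ sends this intersection into $X_{a+b}$, so $X_{a+b}$ is generic. This proves the claim.

In particular no $X_a$ is empty, so the map
\[
\delta\colon G\times G\to E,\qquad \delta(h,g)=h-g,
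\]
is surjective. Thus $E$ is the quotient of $G\times G$ by a definable equivalence relation, namely that of inducing the same map on $V$. The action of $E$ on $V$ is definable, and hence so are the ring operations.

The fibre of $\delta$ over $a$ is in definable bijection with $X_a$, so it has rank $\rk(G)$. Therefore $\rk(E)=\rk(G)$, and $E$ has degree $1$ because $G\times G$ does. If $u$ is a unit of $E$, then $uG$ and $G$ are both generic in $E$. So they meet, and $u\in G$.
\end{proof}

\begin{theorem}\label{units}
If\/ $G$ is connected and contains a full pseudoreflection torus, then $G$ is the group of units of a definable ring of endomorphisms of\/ $V$.
\end{theorem}

\begin{proof}
Let $D=R_1\times\dots\times R_k$ be full, and write $L_i$ and $F_i$ for $L_{R_i}$ and $F_{R_i}$. Then $D=F_1^*\times\dots\times F_k^*$ acts coordinatewise on $V=L_1\oplus\dots\oplus L_k$. Put $T=t(R_1)\times\dots\times t(R_k)$. By Lemma~\ref{basic}(c), $C_G(T)=D$. Every decent torus of $D$ lies in $T$, so $T$ is a maximal decent torus of $G$. By Fact~\ref{cherlin}, the union of the conjugates of $D$ is generic in $G$.

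Let $Y$ be the set of elements of $D$ with at least one coordinate equal to $-1$. Then $\rk(Y)<\rk(D)$. Since $D$ is abelian, the map $(gD,y)\mapsto gyg^{-1}$ is well defined on $G/D\times Y$. So the union of the conjugates of $Y$ has rank at most
\[
\rk(G)-\rk(D)+\rk(Y)<\rk(G).
\]
Hence the union of the conjugates of $D\setminus Y$ is generic in $G$.

For $x\in D\setminus Y$, all coordinates of $1+x$ are non-zero, that is, $1+x\in D$. Thus, for every $g\in G$,
\[
1+gxg^{-1}=g(1+x)g^{-1}\in G.
\]
Now Lemma~\ref{ring} applies.
\end{proof}

\begin{proposition}\label{special}
Theorem~{\rm\ref{main}} holds if\/ $G$ contains a full pseudoreflection torus. Moreover, $F$ is definably isomorphic to $F_R$.
\end{proposition}

\begin{proof}
Let $E$ be the ring given by Theorem~\ref{units}. For $v\neq0$, the subgroup $Ev$ is definable, non-zero and $G$-invariant, so $Ev=V$. Thus $V$ is a simple $E$-module. Let $F=\End_E(V)$. If $V$ has $m$ elements which are independent over the division ring $F$, then $m\cdot\rk(V)\leqslant\rk(E)$ by Fact~\ref{density}. So $V$ is finite-dimensional over $F$, and then $E=\End_F(V)$ by the same fact.

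Every element of $F$ commutes with $R$. It therefore preserves $L_R$ and is $F_R$-linear on it. So restriction to $L_R$ is a ring homomorphism $F\to F_R$, which is injective because $F$ is a division ring. Hence $F$ is commutative. It is then the centre of $E=\End_F(V)$, and so it is definable. As $V$ is infinite, so is $F$, and by Fact~\ref{fields} the definable embedding $F\to F_R$ is onto.

Thus $F$ is algebraically closed, $L_R$ is a line, its complement $H_R$ is a hyperplane, and the group $G$ of units of $E$ is $\GL(V)$.
\end{proof}

\begin{remark}\label{example}
In Theorem~\ref{units} one cannot expect the action to be linear. Let $F$ be a pure algebraically closed field of characteristic $p>0$. The maps
\[
(x,y)\mapsto(ax+by+cy^p,\;dy),\qquad a,b,c,d\in F,
\]
form a definable ring of endomorphisms of $V=F^2$. Its group of units is connected and contains the diagonal matrices. It is solvable of rank $4$, so it is not contained in $\GL(V)$ for any definable vector space structure on $V$ over an infinite field.
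\end{remark}

\section{Transitivity}\label{sec:transitivity}

The next proof uses the stabiliser of a definable set, a standard device of stable group theory (see \cite{poizat}).

\begin{proposition}\label{transitive}
Under the assumptions of Theorem~{\rm\ref{main}}, $G$ is transitive on $V\setminus\{0\}$.
\end{proposition}

\begin{proof}
Write $L=L_R$ and $H=H_R$, and let $e\colon V\to L$ be the projection along $H$. Let $O$ be the orbit of a non-zero element of $V$, and put $m=\rk(O)$. The set $O$ and all its translates have degree $1$. So the relation $A\approx B$, defined by $\rk(A\cap B)=m$, is an equivalence relation on the translates of $O$.

\medskip
\noindent
{\em Claim 1.} $O\cap H$ is not generic in $O$.

\medskip
\noindent
{\em Proof of Claim 1.} Otherwise $O\cap gH$ is generic in $O$ for every $g\in G$. The intersection of all the groups $gH$ is a proper $G$-invariant definable subgroup, so it is $0$. By the descending chain condition it is the intersection of finitely many of them. This intersection meets $O$, which is absurd.

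\medskip
\noindent
{\em Claim 2.} $O+u\approx O$ for every $u\in L$.

\medskip
\noindent
{\em Proof of Claim 2.} We may assume $u\neq 0$. The sets $\{w\in O\mid ew=x\}$, for $x\in L\setminus\{0\}$, are disjoint and are permuted transitively by $R$. So none of them is generic in $O$. Together with Claim~1, this shows that
\[
O'=\{w\in O\mid ew\neq0\text{ and }ew+u\neq0\}
\]
is generic in $O$. Given $w\in O'$, choose $r\in R$ with $r(ew)=ew+u$. Since $r$ fixes $w-ew$, we have $rw=w+u$. Hence $O'+u\subseteq O$, and the claim follows.

\medskip
Now $\Sigma=\{u\in V\mid O+u\approx O\}$ is a subgroup of $V$. It is definable, since rank is definable, and it is $G$-invariant, since $O$ is. It contains $L$ by Claim~2, so $\Sigma=V$. Therefore the set
\[
\{(u,w)\in V\times O\mid u+w\in O\}
\]
has rank $\rk(V)+m$. But $(u,w)\mapsto(w,u+w)$ maps it bijectively onto $O\times O$. Hence $m=\rk(V)$.

Thus every non-zero orbit is generic in the connected group $V$, and there can be only one such orbit.
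\end{proof}

The next result does not involve pseudoreflection subgroups.

\begin{proposition}\label{nofixed}
Assume that $G$ is connected and transitive on $V\setminus\{0\}$. Then $C_V(T)=0$ for every maximal decent torus $T$ of\/ $G$.
\end{proposition}

\begin{proof}
All non-zero elements of $V$ have the same order. So $V$ has prime exponent $p$, or else it is torsion-free, in which case we put $p=0$.

Let $W=C_V(T)$, and suppose that $W\neq0$. As $T$ is the definable hull of its torsion, the descending chain condition gives $W=C_V(A)$ for a finite subgroup $A\leqslant T$. If $p>0$, then $|A|$ is prime to $p$ by Lemma~\ref{folklore}(a). So in either case $W$ is connected by Lemma~\ref{folklore}(b). In particular $W$ is infinite, and $W\setminus\{0\}$ has degree $1$. Put $C=C_G^\circ(T)$. By the maximality of $T$, every decent torus of $C$ lies in $T$.

\medskip
\noindent
{\em Claim 1.} $C$ is transitive on $W\setminus\{0\}$.

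\medskip
\noindent
{\em Proof of Claim 1.} Let $v,w\in W\setminus\{0\}$, and choose $g\in G$ with $gv=w$. Both $T$ and $gTg^{-1}$ are maximal decent tori of $G_w$. By Fact~\ref{cherlin}, $hg\in N_G(T)$ for some $h\in G_w$, and $hgv=w$. So $N_G(T)$ is transitive on $W\setminus\{0\}$. Its normal subgroup $C=N_G^\circ(T)$ has finite index, so it has finitely many orbits on this set, all of the same rank. As the set has degree $1$, there is only one orbit.

\medskip
\noindent
{\em Claim 2.} For every prime $\ell\neq p$, all $\ell$-elements of $C$ lie in $T$.

\medskip
\noindent
{\em Proof of Claim 2.} By Fact~\ref{actions}(a), $C$ has no non-trivial $\ell$-unipotent subgroup. By Fact~\ref{toral}, an $\ell$-element of $C$ lies in an $\ell$-torus of $C$. The definable hull of this $\ell$-torus is a decent torus of $C$, so it lies in $T$.

\medskip
Assume first that $p=0$. Take $v\in W\setminus\{0\}$ and $c\in C$ with $cv=-v$. By Fact~\ref{hull}, $d(c)=B\times\langle a\rangle$ with $B$ divisible and $a$ of finite order. The group $d(c)$ acts on the two-element set $\{v,-v\}$, and $B$ acts trivially on it. Hence $av=-v$. But $a\in T$ by Claim~2, so $av=v$, a contradiction.

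Assume now that $p>0$. Let $c\in C$ be arbitrary, and write $d(c)=B\times\langle a\rangle$ as before. By Lemma~\ref{folklore}(a) and Fact~\ref{actions}(b), $B$ is a decent torus, so $B\leqslant T$. By Claim~2, the $p'$-part of $a$ also lies in $T$. So $c$ induces on $W$ an automorphism of $p$-power order, and $C_W(c)$ is infinite by Lemma~\ref{folklore}(a). It follows that
\[
\Omega=\{(c,w)\in C\times(W\setminus\{0\})\mid cw=w\}
\]
has rank at least $\rk(C)+1$. On the other hand, projecting $\Omega$ onto $W\setminus\{0\}$ and using Claim~1, we find $\rk(\Omega)=\rk(W)+\rk(C_w)=\rk(C)$, where $w$ is any non-zero element of $W$. This contradiction completes the proof.
\end{proof}

\section{The Identification}\label{sec:identification}

In this section we work under the assumptions of Theorem~\ref{main}.

\begin{proposition}\label{full}
$G$ contains a full pseudoreflection torus.
\end{proposition}

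\begin{proof}
Let $T$ be a maximal decent torus of $G$ containing $t(R)$. Write $\PP(T)=\{R_1,\dots,R_k\}$, where $k=|\PP(T)|\geqslant1$, and put $D=R_1\times\dots\times R_k$. Suppose that $D$ is not full, and take a non-zero $w\in C_V(D)$.

The stabiliser $G_w$ contains the decent torus $t(R_1)\times\dots\times t(R_k)$. The maximal decent tori of $G_w$ are conjugate by Fact~\ref{cherlin}, and the stabilisers of non-zero elements of $V$ are conjugate by Proposition~\ref{transitive}. Therefore:
\begin{itemize}
\item[$(*)$] if $v\neq0$ and $T'$ is a maximal decent torus of $G_v$, then $|\PP(T')|\geqslant k$.
\end{itemize}

Now take a non-zero $v\in L_{R_1}$. By Lemma~\ref{split}, $T=t(R_1)\times T_1$, where $T_1=C_T(L_{R_1})$ is a decent torus contained in $G_v$. Choose
\[
T_1\leqslant T'\leqslant T'',
\]
with $T'$ a maximal decent torus of $G_v$ and $T''$ a maximal decent torus of $G$.

Both $T$ and $T''$ are maximal decent tori of $C_G(T_1)$. So $T''=hTh^{-1}$ for some $h\in C_G(T_1)$. Setting $S=hR_1h^{-1}$, we obtain
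\[
T''=t(S)\times T_1,\qquad S\in\PP(T''),\qquad |\PP(T'')|=k.
\]
Since $\PP(T')\subseteq\PP(T'')$, these two sets are equal by $(*)$. In particular $t(S)\leqslant T'$, and hence $T''=T'\leqslant G_v$. So the maximal decent torus $T''$ of $G$ fixes $v$, contrary to Propositions~\ref{transitive} and~\ref{nofixed}.
\end{proof}

Propositions~\ref{full} and~\ref{special} together prove Theorem~\ref{main}. \hfill $\Box$

\section{Disconnected Groups}\label{sec:disconnected}

We first pass from irreducible actions to minimal ones.

\begin{lemma}\label{minimal}
If\/ $G$ is connected, acts minimally on $V$, and has a pseudoreflection subgroup $R$, then the action is irreducible. Hence Theorem~{\rm\ref{main}} applies to it.
\end{lemma}

\begin{proof}
The subgroup $Z=C_V(G)$ is proper, hence finite. As $G$ is connected, $Z$ contains every finite $G$-invariant subgroup. So $G$ is irreducible on $\bar V=V/Z$, and it suffices to show that $Z=0$.

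If $g\in G$ centralises $\bar V$, then $(g-1)V$ is finite and connected, so $g=1$. Since $Z\leqslant H_R$, the group $R$ is a pseudoreflection subgroup for $\bar V$ too. By Theorem~\ref{main}, $G=\GL(\bar V)$. Choose a scalar $z\in G$ whose order $q$ is a prime not dividing $|Z|$. Then $z-1$ is surjective on $\bar V$, hence on the connected group $V$. Therefore $1+z+\dots+z^{q-1}$ vanishes on $V=(z-1)V$. On $Z$ it is multiplication by $q$, so $Z=0$.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{wreath}}]
Choose a connected definable $G^\circ$-invariant subgroup $W\leqslant V$ of least positive rank, and let $W_1,\dots,W_m$ be its distinct images under $G$. The group $G^\circ$ acts minimally on each $W_i$, so any two of them have finite intersection. By irreducibility, $V=W_1+\dots+W_m$.

Let $R$ be a pseudoreflection subgroup. It is connected, so $R\leqslant G^\circ$. If $R$ acts non-trivially on $W_i$, then $[W_i,R]$ is a non-zero $R$-invariant subgroup of $L_R$, and so $L_R\leqslant W_i$. Thus $R$ acts non-trivially on exactly one of the $W_i$, say $W_1$, and $W_1=L_R\oplus(W_1\cap H_R)$. By Lemma~\ref{minimal}, $W_1\cong F^n$ for a definable algebraically closed field $F$, and $G^\circ$ induces $\GL(W_1)$ on $W_1$.

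Let $N_1$ be the normal closure of $R$ in $G^\circ$. It centralises $W_i$ for $i\neq1$. It induces all of $\GL(W_1)$ on $W_1$, because $\GL_n(F)$ is generated by the conjugates of the matrices $\operatorname{diag}(\lambda,1,\dots,1)$. For each $i$ choose $g_i\in G$ with $g_iW_1=W_i$, taking $g_1=1$. Transport the vector space structure of $W_1$ to $W_i$ by $g_i$, and put $N_i=g_iN_1g_i^{-1}$. Then $N_i$ centralises $\sum_{j\neq i}W_j$ and fixes no non-zero element of $W_i$. So $V=W_1\oplus\dots\oplus W_m$, and $G$ contains $\GL(W_1)\times\dots\times\GL(W_m)$.

The group induced on $W_1$ by its setwise stabiliser in $G$ normalises $\GL(W_1)$, and hence its centre $F^*$. It therefore induces a definable group of automorphisms of the field $F$, which is trivial by Fact~\ref{fields}. So this stabiliser acts linearly on $W_1$. If $g\in G$ maps $W_i$ to $W_j$, then $g_j^{-1}gg_i$ stabilises $W_1$, so $g\colon W_i\to W_j$ is linear. Thus $G$ is a subgroup of $\GL_n(F)\wr\Sym_m$ containing the base group. Hence $G=\GL_n(F)\wr P$, where $P$ is the transitive group induced by $G$ on $\{W_1,\dots,W_m\}$.
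\end{proof}

\begin{proof}[Proof of Corollary~{\rm\ref{maximal}}]
The group $\GL_n(F)$ is generated by pseudoreflection subgroups, so it lies in $G^\circ$. Hence $G^\circ$ is irreducible on $V=F^n$, and Theorem~\ref{wreath} applies with $m=1$. So $G=\GL_K(V)$ for an infinite definable field $K\subseteq\End(V)$. Since $K$ commutes with $\GL_n(F)$, it consists of $F$-scalars. By Fact~\ref{fields}, $K=F$.
\end{proof}

\section{Large $\ell$-torus}\label{sec:large-torus}

It remains to prove Theorem~\ref{large-torus}. The decomposition of $V$ below adapts the one used for $\ell=2$ in \cite[Section~7]{bb}.

\begin{lemma}\label{pruefer}
Assume that $V$ has no elements of order $\ell$, and that $G$ contains an $\ell$-torus $Q$ of Pr\"ufer rank $n=\rk(V)$. Then $G$ contains a full pseudoreflection torus $R_1\times\dots\times R_n$, with $\rk(L_{R_i})=1$ for all $i$.
\end{lemma}

\begin{proof}
Write $V=V_1\oplus\dots\oplus V_s$, where the $V_i$ are non-zero connected definable $Q$-invariant subgroups and $s$ is as large as possible. Then $s\leqslant n$. Let $Q_i$ be the $\ell$-torus induced by $Q$ on $V_i$. By Lemma~\ref{folklore}(b) and the maximality of $s$, no non-trivial element of $Q_i$ fixes a non-zero element of $V_i$.

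Suppose that $Q_i$ has a subgroup $A\cong C_\ell\times C_\ell$, and let $B_0,\dots,B_\ell$ be the subgroups of order $\ell$ in $A$. In $\End(V_i)$ we have
\[
\ell\cdot1=\sum_{j=0}^{\ell}\,\sum_{b\in B_j}b-\sum_{a\in A}a.
\]
The sum of the elements of a non-trivial subgroup of $A$ maps $V_i$ into the fixed points of that subgroup, so it is $0$. Hence $\ell V_i=0$, a contradiction. Thus each $Q_i$ is trivial or isomorphic to $C_{\ell^\infty}$.

Now $Q$ embeds into $Q_1\times\dots\times Q_s$. Counting elements of order dividing $\ell^a$, for each $a$, we see that $s=n$, that each $Q_i$ is infinite, and that the embedding is onto. So $\rk(V_i)=1$, and we may regard $Q_i$ as a subgroup of $Q$ centralising $V_j$ for all $j\neq i$.

The abelian group $R_i=d(Q_i)$ preserves $V_i$ and centralises the other summands, so it is faithful on $V_i$. By Fact~\ref{zilber}, $V_i$ is one-dimensional over a definable field $F_i$, and $R_i$ is an infinite definable subgroup of $F_i^*$. As $F_i^*$ is connected of rank $1$, we have $R_i=F_i^*$. So $R_i$ is a pseudoreflection subgroup with $L_{R_i}=V_i$, and the lemma follows.
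\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{large-torus}}]
Part (a) follows from Lemma~\ref{pruefer} and Theorem~\ref{units}. In (b), if $V$ had an element of order $\ell$, then $V$ would have exponent $\ell$ by irreducibility. By Lemma~\ref{folklore}(a), $G$ would then contain no non-trivial $\ell$-torus. So Lemma~\ref{pruefer} applies here too. By Proposition~\ref{special}, $G=\GL(V)$ over a definable algebraically closed field of rank $1$, and hence $\dim V=n$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{abc} T. Alt\i nel, A. V. Borovik and G. Cherlin, \emph{Simple Groups of Finite Morley Rank}, Math. Surveys Monogr. 145, Amer. Math. Soc., 2008.

\bibitem{bb} A. Berkman and A. Borovik, Groups of finite Morley rank with a pseudoreflection action, \emph{J. Algebra} 368 (2012), 237--250; arXiv:1112.3739.

\bibitem{bbmult} A. Berkman and A. Borovik, Groups of finite Morley rank with a generically multiply transitive action on an abelian group, \emph{Model Theory} 1 (2022), 1--14.

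\bibitem{bbaffine} A. Berkman and A. Borovik, Primitive permutation groups of finite Morley rank and affine type, arXiv:2405.07307.

\bibitem{borevich} Z. I. Borevich, A description of the subgroups of the general linear group that contain the group of diagonal matrices, \emph{Zap. Nauchn. Sem. LOMI} 64 (1976), 12--29.

\bibitem{borche} A. Borovik and G. Cherlin, Permutation groups of finite Morley rank, in \emph{Model Theory with Applications to Algebra and Analysis}, Vol. 2, London Math. Soc. Lecture Note Ser. 350, Cambridge Univ. Press, 2008, 59--124.

\bibitem{bingo} A. Borovik and A. Deloro, Rank 3 bingo, \emph{J. Symb. Log.} 81 (2016), 1451--1480.

\bibitem{survey} A. Borovik and A. Deloro, Binding groups, permutation groups and modules of finite Morley rank, arXiv:1909.02813.

\bibitem{bn} A. Borovik and A. Nesin, \emph{Groups of Finite Morley Rank}, Oxford Logic Guides 26, Oxford Univ. Press, 1994.

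\bibitem{bc} J. Burdges and G. Cherlin, Semisimple torsion in groups of finite Morley rank, \emph{J. Math. Log.} 9 (2009), 183--200.

\bibitem{cherlin} G. Cherlin, Good tori in groups of finite Morley rank, \emph{J. Group Theory} 8 (2005), 613--621.

\bibitem{deloro} A. Deloro, Actions of groups of finite Morley rank on small abelian groups, \emph{Bull. Symb. Log.} 15 (2009), 70--90.

\bibitem{frecon} O. Fr\'econ, Simple groups of Morley rank 3 are algebraic, \emph{J. Amer. Math. Soc.} 31 (2018), 643--659.

\bibitem{kr} U. Karhum\"aki and N. Ramsey, The Borovik--Cherlin conjecture holds in ACF, arXiv:2609.02198.

\bibitem{lam} T. Y. Lam, \emph{A First Course in Noncommutative Rings}, 2nd ed., Grad. Texts in Math. 131, Springer, 2001.

\bibitem{lw} J. Loveys and F. Wagner, Le Canada semi-dry, \emph{Proc. Amer. Math. Soc.} 118 (1993), 217--221.

\bibitem{poizat} B. Poizat, \emph{Stable Groups}, Math. Surveys Monogr. 87, Amer. Math. Soc., 2001.

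\bibitem{wagner} F. Wagner, Fields of finite Morley rank, \emph{J. Symb. Log.} 66 (2001), 703--706.

\end{thebibliography}

\end{document}
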